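\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KLinf}{\mathrm{KL}_{\mathrm{inf}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pPn}{(\mathcal{P}^n)^{\circ}}
\newcommand{\bPn}{(\mathcal{P}^n)^{\circ\circ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the optimal betting wealth growth rate}
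\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ram and Ramdas showed that when one bets against an arbitrary i.i.d.\ null
$\Pcal$ on data drawn i.i.d.\ from $Q$, the best growth rate of wealth is
$\lim_n n^{-1}\inf_{R\in\bPn}\KL(Q^n\|R)$, where $\bPn$ is the bipolar of the
$n$-sample null. This paper gives a short, self-contained proof, with no
assumptions on $\Pcal$ or $Q$. The hard step of the known proof is the duality
theorem of Larsson, Ramdas and Ruf, which rests on Koml\'os-type compactness.
We prove the duality by a greedy rule: add a bet to the current payoff whenever
the gain in expected logarithm exceeds its price. The payoffs increase, so
monotone convergence is the only limit theorem that this step needs. We also
show by example that the bipolar has to include subprobability measures, since
the formula is false in general without them.
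\end{abstract}

\section{Introduction}

A forecaster announces that a stream of observations is i.i.d.\ with some law
in a class $\Pcal$, and offers every bet that is fair or unfavorable to the
bettor under all of these laws. A skeptic knows that the true law is $Q$. How
fast can the skeptic's wealth grow? Ram and Ramdas \cite[Theorem~3.5]{RR}
answered this question for all $\Pcal$ and $Q$. With
$\Pcal^n:=\{P^n:P\in\Pcal\}$ and $\bPn$ its bipolar (defined below), put
\[
a_n:=\inf_{R\in\bPn}\KL(Q^n\|R).
\]
Their main theorem is that
\begin{equation}\label{eq:intro}
\sup_{\text{wealth processes }W}\ \limsup_{n\to\infty}\frac1n\E_{Q^\infty}[\log W_n]
=\lim_{n\to\infty}\frac{a_n}{n}.
\end{equation}

The sequential part of \eqref{eq:intro} amounts to repeating one good bet on
successive blocks of data. The difficulty is to show that a good bet exists,
that is, to prove
\begin{equation}\label{eq:introdual}
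\sup_{E\in\pPn}\E_{Q^n}[\log E]=a_n,
\end{equation}
where $\pPn$ is the set of $n$-sample e-variables. In \cite{RR} this identity
is quoted from Larsson, Ramdas and Ruf \cite{LRR}.

Our contribution is a direct proof of \eqref{eq:introdual} in half a page
(Proposition~\ref{prop:duality}). The skeptic holds a payoff $F$, and buys $t$
units of an e-variable whenever this raises $\E[\log F]$ by more than $t$. The
expected logarithm then grows at least linearly in the capital spent. But it
can grow at most logarithmically in that capital, so the total spending is
bounded. Letting $t$ run through $1,\frac12,\frac13,\dots$, we reach a payoff
$F$ to which no bet is worth adding. This says that the measure $dQ^n/F$ lies
in the bipolar, and its divergence from $Q^n$ is $\E[\log F]$. The argument
uses no compactness, no subsequences, and no separation or minimax theorem.
Theorem~\ref{thm:main} then gives \eqref{eq:intro}, including the case of an
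infinite rate.

One point in the statement needs care. In \cite{LRR} the bipolar consists of
subprobability measures. The paper \cite{RR} adopts this notion, quotes the
duality for it, and speaks of a subprobability minimizer, but its displayed
Definition~2.1 lists only probability measures. We use the definition of
\cite{LRR}. This choice is forced: Proposition~\ref{prop:counter} shows that
with probability measures alone, the two sides of \eqref{eq:intro} can be
$\log2$ and $\infty$.

\paragraph{Related Work.}
Expected logarithmic wealth as a criterion goes back to Kelly \cite{Kelly} and
Breiman \cite{Breiman}. In the presence of a reference measure, its duality
with the reverse information projection was developed by Li \cite{Li},
Gr\"unwald, de Heide and Koolen \cite{GHK}, and Lardy, Gr\"unwald and
Harremo\"es \cite{LGH}. The general identity \eqref{eq:introdual} is due to
\cite{LRR}, which is the closest work to ours. That proof solves a sequence of
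bounded utility problems using a Koml\'os-type lemma, treats infinite payoffs
by a generalized Lebesgue decomposition, derives first-order conditions, and
passes to the limit with a second use of the Koml\'os-type lemma. It also
produces an optimal e-variable, the numeraire. We do not construct the
numeraire, which \eqref{eq:intro} does not require.

More recently, Ram, Larsson, Ruf and Ramdas \cite{RLRR} obtained a dual
formula over finitely additive measures from the Banach--Alaoglu theorem and
Sion's minimax theorem. Returning from there to countably additive measures is
a further step. Degenne and Serr\'e \cite{DS} extended \eqref{eq:intro} to
stopping times, almost sure growth and bandits, taking the duality from
\cite{LRR,RLRR}.

Several ideas below are borrowed. The passage from log-optimality to an
inequality $\E[E/F]\le1$ is classical \cite[Theorem~16.2.2]{CT}, and reading
$1/F$ as the density of an element of the bipolar is from \cite{LRR}. Improving
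a point for as long as the gain exceeds the cost is the idea behind the
principles of Ekeland \cite{Ekeland} and Br\'ezis and Browder \cite{BB}, though
we invoke neither. Greedy algorithms for the reverse information projection
appear in \cite{Li,LGH}. They form convex combinations of null densities,
whereas we add e-variables and never rescale, which is what makes our sequence
monotone. We have not seen this proof of the duality elsewhere. The block
product in the sequential step is the one used in \cite{RR}.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} gives the definitions and the easy half of the
duality. Section~\ref{sec:point} proves the main theorem, and a reader who
wants only that proof may stop there. Section~\ref{sec:klinf} reproves the
result of \cite{RR} that identifies the rate with $\KLinf$ under
semicontinuity. Section~\ref{sec:counter} contains the counterexample,
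Section~\ref{sec:composite} treats composite alternatives, and
Section~\ref{sec:summary} concludes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\X$ is an arbitrary measurable space, $\Pcal$ is a nonempty set of
probability measures on $\X$, and $Q$ is a probability measure on $\X$. We
write $X_1,X_2,\dots$ for the coordinates on $\X^{\mathbb N}$, set
$\Fcal_n:=\sigma(X_1,\dots,X_n)$, and use the convention $0\cdot\infty=0$.

\begin{definition}[Polar and bipolar]
For a nonempty set $\Scal$ of probability measures on a measurable space
$\Omega$, let
\begin{align*}
\Scal^\circ&:=\Bigl\{E:\Omega\to[0,\infty]\text{ measurable}:\
\E_P[E]\le1\text{ for all }P\in\Scal\Bigr\},\\
\Scal^{\circ\circ}&:=\Bigl\{R\text{ a measure on }\Omega:\
\textstyle\int E\,dR\le1\text{ for all }E\in\Scal^\circ\Bigr\}.
\end{align*}
The elements of $\Scal^\circ$ are called \emph{e-variables}. Since
$1\in\Scal^\circ$, every $R\in\Scal^{\circ\circ}$ has mass at most one.
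\end{definition}

For a probability measure $\mu$ and a measurable $Z\ge0$, we set
$\E_\mu[\log Z]:=\sup_{M\ge1}\E_\mu[\log(Z\wedge M)]$, as in \cite{RR}. This is
$-\infty$ if the negative part of $\log Z$ is not integrable, and is the usual
integral otherwise. In particular, it is finite exactly when
$\log Z\in L^1(\mu)$. For a finite measure $R$, we set
$\KL(\mu\|R):=\E_\mu[\log(d\mu/dR)]$ if $\mu\ll R$, and $\KL(\mu\|R):=\infty$
otherwise. Here the negative part is always integrable, because $x\log x\ge-1$.

\begin{definition}[Wealth processes]
Fix integers $0=t_0<t_1<\cdots$, and let $W=(W_{t_k})_{k\ge0}$ be nonnegative
and adapted to $(\Fcal_{t_k})_{k\ge0}$. We call $W$ a \emph{wealth process} if
$\E_{P^\infty}[W_\tau]\le1$ for every $P\in\Pcal$ and every finite stopping
time $\tau$ of this filtration, taking values in $\{t_0,t_1,\dots\}$. When
$t_k=k$, it is called an \emph{e-process}. The class of all wealth processes,
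over all schedules $(t_k)$, is $\Wcal(\Pcal)$. The growth rate of $W$ is
\[
\Rcal_Q(W):=\limsup_{k\to\infty}\frac1{t_k}\E_{Q^\infty}[\log W_{t_k}].
\]
A \emph{blockwise test supermartingale} is such an adapted process that starts
at $1$ and is a supermartingale under $P^\infty$ for every $P\in\Pcal$. By
optional stopping, it is a wealth process.
\end{definition}

The following standard inequality is the easy half of the duality.

\begin{lemma}\label{lem:weak}
Let $\mu$ be a probability measure, $R$ a finite measure, and $E\ge0$ a
measurable function with $\int E\,dR\le1$. Then $\E_\mu[\log E]\le\KL(\mu\|R)$.
\end{lemma}

\begin{proof}
We may assume that $\KL(\mu\|R)<\infty$. Let $f:=d\mu/dR$. Then
$\log E\le\log f+E/f-1$ holds $\mu$-a.s., and $\E_\mu[E/f]\le\int E\,dR\le1$.
Take expectations.
\end{proof}

\section{Point $Q$: Duality and the Growth Rate}\label{sec:point}

We first prove the duality on an arbitrary measurable space. It will be applied
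with $\Scal=\Pcal^n$ and $\mu=Q^n$.

\begin{proposition}\label{prop:duality}
For every nonempty set $\Scal$ of probability measures and every probability
measure $\mu$,
\[
\sup_{E\in\Scal^\circ}\E_\mu[\log E]=\inf_{R\in\Scal^{\circ\circ}}\KL(\mu\|R).
\]
\end{proposition}

\begin{proof}
Let $v\in[0,\infty]$ be the left side. By Lemma~\ref{lem:weak}, it suffices to
assume $v<\infty$, fix $c>1$, and find $R\in\Scal^{\circ\circ}$ with
$\KL(\mu\|R)\le v+\log c$.

Call a payoff $F\ge0$ together with a capital $s\ge1$ a \emph{portfolio} if
\[
F/s\in\Scal^\circ\qquad\text{and}\qquad \E_\mu[\log F]-s>v+\log c-c.
\]
There is a portfolio with $s=1$, by the definition of $v$ and because
$\log c-c<-1$. Every portfolio satisfies $\E_\mu[\log F]\le v+\log s$, so
$\log F\in L^1(\mu)$ and $\log s-s>\log c-c$. Since $\log s-s$ decreases on
$[1,\infty)$, \emph{every portfolio has $s<c$}.

Starting from any portfolio, run rounds $k=1,2,\dots$ as follows. In round $k$,
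as long as some $E\in\Scal^\circ$ satisfies
\begin{equation}\label{eq:buy}
\E_\mu\Bigl[\log\Bigl(1+\frac{E}{kF}\Bigr)\Bigr]>\frac1k,
\end{equation}
replace $(F,s)$ by $(F+E/k,\ s+1/k)$. The new pair is a portfolio, since
$\Scal^\circ$ is convex and \eqref{eq:buy} says that $\E_\mu[\log F]-s$
increases. Because $s$ stays below $c$, each round ends after finitely many
steps.

The payoffs increase pointwise to a limit $G$. By monotone convergence,
$G/c\in\Scal^\circ$. Hence $-\infty<\E_\mu[\log G]\le v+\log c$, and
$0<G<\infty$ holds $\mu$-a.s. Fix $E\in\Scal^\circ$. At the end of round $k$,
\eqref{eq:buy} fails and $F\le G$, so
\[
\E_\mu\Bigl[k\log\Bigl(1+\frac{E}{kG}\Bigr)\Bigr]\le1\qquad\text{for every }k.
\]
As $k\to\infty$ the integrand increases to $E/G$, which gives
$\E_\mu[E/G]\le1$. Thus the measure $dR:=d\mu/G$ belongs to
$\Scal^{\circ\circ}$, and $\KL(\mu\|R)=\E_\mu[\log G]\le v+\log c$.
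\end{proof}

The main theorem now follows by repeating a bet on blocks. Recall that
$a_n=\inf_{R\in\bPn}\KL(Q^n\|R)$, and let $d:=\sup_{n\ge1}a_n/n\in[0,\infty]$.

\begin{theorem}[{\cite[Theorem~3.5]{RR}}]\label{thm:main}
For arbitrary $\Pcal$ and $Q$,
\[
\boxed{\ \sup_{W\in\Wcal(\Pcal)}\Rcal_Q(W)=\lim_{n\to\infty}\frac{a_n}{n}=d.\ }
\]
Moreover, for every real $r<d$ there are a number $\rho>r$ and a blockwise test
supermartingale $W$ such that $t_k^{-1}\log W_{t_k}\to\rho$, both
$Q^\infty$-a.s.\ and in expectation.
\end{theorem}

\begin{proof}
Let $W\in\Wcal(\Pcal)$. Constant times are stopping times, so $W_{t_k}$ is an
e-variable for $\Pcal^{t_k}$. By Lemma~\ref{lem:weak},
$\E_{Q^\infty}[\log W_{t_k}]\le a_{t_k}\le t_kd$ for $k\ge1$. Hence
$\Rcal_Q(W)\le d$.

Now fix a real $r<d$, and choose $m$ with $a_m>mr$.
Proposition~\ref{prop:duality} gives $E\in(\Pcal^m)^\circ$ with
$\rho:=m^{-1}\E_{Q^m}[\log E]>r$. After truncation we may assume that $E$ is
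bounded, so that $\log E\in L^1(Q^m)$. Put $t_k:=km$ and
\begin{equation}\label{eq:blocks}
W_{km}:=\prod_{j=1}^kE\bigl(X_{(j-1)m+1},\dots,X_{jm}\bigr).
\end{equation}
Under each $P^\infty$ with $P\in\Pcal$, the factors are independent with mean
at most one, so $W$ is a blockwise test supermartingale. Under $Q^\infty$,
their logarithms are i.i.d.\ with mean $m\rho$. Thus $(km)^{-1}\log W_{km}$ has
mean $\rho$, and it tends to $\rho$ a.s.\ by the strong law. In particular,
$\Rcal_Q(W)=\rho>r$.

Finally, $W_{m\lfloor n/m\rfloor}$ is an e-variable for $\Pcal^n$, so
Lemma~\ref{lem:weak} gives $a_n\ge m\lfloor n/m\rfloor\rho$. Hence
$\liminf_na_n/n\ge\rho>r$. Letting $r\uparrow d$ completes the proof.
\end{proof}

The supremum is unchanged if one allows only e-processes
\cite[Remark~3.6]{RR}. The time mixture of Ramdas and Wang
\cite[Section~7.9]{RW} shows this, and also shows that it is attained.

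\begin{corollary}\label{cor:attain}
There is an e-process $(W_n)_{n\ge0}$ with
$n^{-1}\E_{Q^\infty}[\log W_n]\to d$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:duality}, choose $E_n\in\pPn$ with
$\E_{Q^n}[\log E_n]\ge\min(a_n,n^2)-1$. Let
$W_n:=\sum_{j=1}^nE_j(X_1,\dots,X_j)/(j(j+1))$. Every stopped value of $W$ is
at most the full series, whose mean is at most one under the null. So $W$ is an
e-process, and
\[
\min(a_n,n^2)-1-\log\bigl(n(n+1)\bigr)\le\E_{Q^\infty}[\log W_n]\le a_n.
\]
Divide by $n$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{When the Rate Is $\KLinf$}\label{sec:klinf}

For a probability measure $M$ on $\X$, write
$\Phi(M):=\KLinf(M,\Pcal):=\inf_{P\in\Pcal}\KL(M\|P)$. For completeness we
prove the theorem of \cite{RR} that relates $d$ to $\Phi(Q)$. We follow their
choice of a typical event. In place of their appeal to a Sanov bound, we carry
out Csisz\'ar's conditioning argument \cite{Csiszar}, which here reduces to
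Lemma~\ref{lem:weak}. A version that needs no topology on $\X$ is given in
\cite[Theorem~4.4]{DS}.

\begin{theorem}[{\cite[Theorem~4.1]{RR}}]\label{thm:klinf}
Let $\X$ be Polish. If $\Phi$ is weakly lower semicontinuous at $Q$, and in
particular if $\Pcal$ is weakly compact, then
\[
\boxed{\ \lim_{n\to\infty}\frac{a_n}{n}=\KLinf(Q,\Pcal).\ }
\]
\end{theorem}

\begin{proof}
Since $\Pcal^n\subseteq\bPn$ and $\KL(Q^n\|P^n)=n\KL(Q\|P)$, we have
$0\le a_n\le n\Phi(Q)$. Let $0<r<\Phi(Q)$. By semicontinuity there are bounded
continuous functions $f_1,\dots,f_\ell$ and $\delta>0$ such that $\Phi>r$ on
\[
V:=\bigl\{M:\ |\E_M[f_i]-\E_Q[f_i]|\le\delta\text{ for all }i\le\ell\bigr\}.
\]
Let $A_n\subseteq\X^n$ be the event that the empirical measure lies in $V$. By
the law of large numbers, $Q^n(A_n)\to1$.

Suppose that $P\in\Pcal$ and $p:=P^n(A_n)>0$. Under
$\mu:=P^n(\,\cdot\mid A_n)$, all coordinates have the same law $M$. Since
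$\E_M[f_i]=\E_\mu[n^{-1}\sum_jf_i(X_j)]$, we have $M\in V$. Also $M\le P/p$, so
$g:=dM/dP$ can be taken bounded. The product $\prod_jg(X_j)$ has $P^n$-mean
one, and Lemma~\ref{lem:weak} gives
\[
nr<n\KL(M\|P)=\E_\mu\Bigl[\log\prod_{j=1}^ng(X_j)\Bigr]\le\KL(\mu\|P^n)=\log(1/p).
\]
Therefore $\frac12(1+e^{nr}\one_{A_n})\in\pPn$. By Lemma~\ref{lem:weak} again,
$a_n\ge nr\,Q^n(A_n)-\log2$. Divide by $n$, let $n\to\infty$, and then let
$r\uparrow\Phi(Q)$.

It remains to check that weak compactness implies semicontinuity. The weak
topology is metrizable, and $\KL$ is jointly weakly lower semicontinuous
\cite[Lemma~1.4.3]{DE}. Suppose that $M_j\to Q$ weakly and $\Phi(M_j)\le b$ for
all $j$. Choose $P_j\in\Pcal$ with $\KL(M_j\|P_j)\le b+1/j$. Any weak limit
point $P\in\Pcal$ of $(P_j)$ satisfies $\Phi(Q)\le\KL(Q\|P)\le b$.
\end{proof}

The only elements of the bipolar exhibited in this proof are the laws $P^n$. So
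under the hypothesis of Theorem~\ref{thm:klinf}, restricting the bipolar to
probability measures does not change the rate.

\section{A Counterexample for the Probability-Only Bipolar}\label{sec:counter}

In general that restriction does change the rate. The example below is not used
in any other proof, and serves only to settle how \eqref{eq:intro} must be read.

A set of reals is \emph{universally null} if every finite atomless Borel
measure vanishes on some Borel set containing it. We use the following theorem
of Grzegorek \cite{Grz} (see also \cite[439F]{Fremlin}), which holds in ZFC.
\emph{If $\kappa$ is the least cardinality of a set of positive Lebesgue outer
measure, then there are a set $D\subseteq[0,1]$ of outer measure one and a
universally null set $U$, both of cardinality $\kappa$.} We may take
$U\subseteq[2,3]$.

\begin{proposition}\label{prop:counter}
Let $\X=[0,1]\cup[2,3]$, and let $Q$ be uniform on $[0,1]$. There is a class
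$\Pcal$ such that for every $n\ge1$,
\begin{enumerate}
\item $a_n=n\log2$, so that the optimal growth rate is $\log2$;
\item $\KL(Q^n\|R)=\infty$ for every probability measure $R\in\bPn$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\ldots:[0,1]\to[0,1]$ be Borel maps that are i.i.d.\ uniform
under $Q$, and let $\phi:D\times\mathbb N\to U$ be injective. Define
\[
M_{x,N}:=\frac1N\sum_{i=1}^N\delta_{\xi_i(x)},\qquad
\Pcal:=\Bigl\{\tfrac12M_{x,N}+\tfrac12\delta_{\phi(x,N)}:\ x\in D,\ N\ge1\Bigr\}.
\]

For the first claim, let $E\in\pPn$. The Borel function
$x\mapsto\int E\,dM_{x,N}^n$ is at most $2^n$ on $D$, and hence $Q$-a.s.
Integrate it with respect to $Q$, keeping only the terms with $n$ distinct
indices. For $N\ge n$ this gives
\[
\frac{N(N-1)\cdots(N-n+1)}{N^n}\,\E_{Q^n}[E]\le2^n.
\]
Letting $N\to\infty$ shows that $2^{-n}Q^n\in\bPn$, so $a_n\le n\log2$. The
e-variable $2^n\one_{[0,1]^n}$ gives the reverse inequality, by
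Lemma~\ref{lem:weak}.

For the second claim, let $R_1$ be the first marginal of a probability measure
$R\in\bPn$. Using e-variables that depend only on $X_1$, we see that
$R_1\in\Pcal^{\circ\circ}$. Since $2\cdot\one_{[0,1]}\in\Pcal^\circ$ and $R_1$
has mass one, $R_1([2,3])\ge\frac12$. Let $A$ be the countable set of atoms of
$R_1$. As $U$ is universally null, there is a Borel set $B$ with
$U\setminus A\subseteq B\subseteq[2,3]$ and $R_1(B)=0$. Let $T$ be the union of
the supports of those $M_{x,N}$ with $\phi(x,N)\in A$. It is countable because
$\phi$ is injective. Put
\[
C:=([0,1]\setminus T)\cup([2,3]\setminus B).
\]
If $\phi(x,N)\in A$ then $M_{x,N}(C)=0$, and otherwise $\phi(x,N)\notin C$. So
$2\cdot\one_C\in\Pcal^\circ$, whence $R_1(C)\le\frac12$. But
$R_1([2,3]\setminus B)\ge\frac12$, which forces $R_1([0,1]\setminus T)=0$.
Since $Q([0,1]\setminus T)=1$, we conclude that $Q^n\not\ll R$.
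\end{proof}

\section{Composite Alternatives}\label{sec:composite}

Let $\Qcal$ be a nonempty class of alternatives, and let
$b_n:=\sup_{E\in\pPn}\inf_{Q\in\Qcal}\E_{Q^n}[\log E]$. The uniform growth rate
of \cite{RR} is expressed through $b_n$, so it needs no duality. We record that
the block argument covers it as well.

\begin{theorem}[{\cite[Theorem~6.5]{RR}}]
For arbitrary $\Pcal$ and $\Qcal$,
\[
\boxed{\ \sup_{W\in\Wcal(\Pcal)}\ \limsup_{k\to\infty}\frac1{t_k}
\inf_{Q\in\Qcal}\E_{Q^\infty}[\log W_{t_k}]=\lim_{n\to\infty}\frac{b_n}{n}.\ }
\]
\end{theorem}

\begin{proof}
Let $b:=\sup_nb_n/n$. The left side is at most $b$, because each $W_{t_k}$ is
an e-variable for $\Pcal^{t_k}$. Given a real $r<b$, choose $m$ and
$E\in(\Pcal^m)^\circ$ with $\E_{Q^m}[\log E]\ge mr$ for all $Q\in\Qcal$. The
negative part of $\log E$ is integrable under each $Q^m$, so the blockwise test
supermartingale \eqref{eq:blocks} satisfies
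$\E_{Q^\infty}[\log W_{km}]\ge kmr$ for all $Q\in\Qcal$. Hence the left side is
at least $r$, and $b_n\ge m\lfloor n/m\rfloor r$. Let $r\uparrow b$.
\end{proof}

\section{Summary}\label{sec:summary}

We proved the growth-rate theorem of Ram and Ramdas from first principles, for
every null and every alternative. The duality at its core follows from one
observation: capital spent on profitable bets raises the expected logarithm
linearly, while the budget permits only logarithmic growth. The resulting
payoffs are monotone, so no compactness is needed to take their limit. The
construction produces a subprobability measure in the bipolar, and
Proposition~\ref{prop:counter} shows that this cannot be avoided in general.
That example relies on a set-theoretic construction, and we have not determined
whether the same gap can occur for a Borel class of laws on a Polish space.

\end{document}
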